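\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Contact angle selection and global dynamics for\\ bistable equations with directional quenching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a planar reaction-diffusion equation that is bistable behind a moving line and monostable ahead of it. Monteiro and Scheel raised the problem of determining the angle at which a phase interface meets this line when the nonlinearity is unbalanced, and solved it for small perturbations of the symmetric Allen--Cahn equation. We give a nonperturbative solution for all quenching speeds below the threshold beyond which the two phases cannot both be deposited. We construct a traveling wave whose interface has an asymptotic direction, derive an exact dynamic Young law, and prove that all front-like solutions select its angle. The wave is unique and attracts these solutions, except possibly in a critical case that requires the interface to be faster than the quench. The results are applied to the quenched Allen--Cahn equation and to an example in which the critical case occurs.
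\end{abstract}

\section{Introduction}

The simplest model for the motion of a phase boundary is the bistable equation
\begin{equation}\label{bist}
u_t=\Delta u+f_l(u),
\end{equation}
where $f_l$ has two stable zeros $\pm1$ separated by an unstable one. The choice $f_l(u)=u-u^3$ gives the Allen--Cahn equation. In 1977, Fife and McLeod \cite{FM} described its one-dimensional dynamics as follows:
\begin{enumerate}
\item[(a)] There is exactly one pair $(\sigma,\phi)$ with $|\phi|\le1$ such that
$$\phi''+\sigma\phi'+f_l(\phi)=0,\qquad \phi(\mp\infty)=\pm1,\qquad \phi(0)=0,$$
and it satisfies $\phi'<0$.
\item[(b)] Solutions with front-like data converge uniformly to translates of $\phi(x-\sigma t)$.
\end{enumerate}
This theory has since been extended to cylinders \cite{BN,Vega}, curved fronts \cite{HMR1,HMR2,NT}, half-spaces \cite{BG} and monotone semiflows \cite{FZ}.

Equations whose coefficients move with a prescribed speed describe species in shifting habitats (see, e.g., \cite{BDNZ,BF}) and pattern formation in growing domains (see \cite{GS} and references therein). In directional quenching, a line moves with speed $c>0$ through a monostable medium and leaves a bistable medium behind:
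\begin{equation}\label{quench}
u_t=\Delta u+f(x-ct,u),\quad (x,y)\in\R^2,\qquad
f(x,u)=\begin{cases}f_l(u),&x<0,\\ f_r(u),&x>0.\end{cases}
\end{equation}
If both phases are deposited, then the interface between them meets the quenching line at a point, and this point may slide along the line with some speed $s$. In coordinates moving with the velocity $V=(c,s)$, equation \eqref{quench} becomes
\begin{equation}\label{mov}
u_t=\Delta u+V\cdot\nabla u+f(x,u).
\end{equation}
A steady state of \eqref{mov} that is monotone in $y$ is governed at infinity by two limiting equations. As $y\to\pm\infty$ we obtain the equation for forced waves,
\begin{equation}\label{forced}
q''+cq'+f(x,q)=0,\qquad x\in\R,
\end{equation}
and as $x\to-\infty$ we obtain the translation invariant equation
\begin{equation}\label{lim}
\Delta W+V\cdot\nabla W+f_l(W)=0,\qquad (x,y)\in\R^2 .
\end{equation}
The planar front $\phi(x\sin\psi+y\cos\psi)$ solves \eqref{lim} exactly when $c\sin\psi+s\cos\psi=\sigma$. This is one relation for the two unknowns $s$ and $\psi$, so the contact angle $\pi/2+\psi$ is not determined by the far field alone.

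Monteiro and Scheel \cite{MS1} considered $f_l=u-u^3$ and $f_r=-u-u^3$. For small $c$ they constructed a solution with a perpendicular interface, using oddness in $y$, and they excluded oblique periodic stripes. Monteiro \cite{M} treated the symmetric patterns at finite speeds. The existence of interfaces and the selection law for their angle for unbalanced nonlinearities were posed as an open problem in \cite[Section 6]{MS1}, along with stability. The closest result we know is \cite[Theorem 1.2]{MS2}. It continues the perpendicular solution, by the implicit function theorem, to perturbations of size $|\alpha|<\alpha_0(c)$ when $c$ is small. For other $c$, the continuation in \cite{MS2} is conditional on hypotheses about the unperturbed solution. These results give neither global uniqueness nor convergence for the Cauchy problem.

Our aim is to solve this problem without symmetry or smallness assumptions. Let $c^*$ be the supremum of the speeds for which \eqref{forced} has solutions tending to each of the two phases. For every $c\in(0,c^*)$ we construct a traveling wave with a contact angle and derive its selection law (Theorem \ref{exist}). There are two cases. In the noncritical case, which includes all $c\ge|\sigma|$, the wave attracts all front-like solutions and is unique (Theorems \ref{conv} and \ref{uniq}). In the critical case the angle is given by $|\sin\psi|=c/|\sigma|$, and it is again selected by all front-like solutions (Theorem \ref{crit}). We do not prove uniqueness of the profile or convergence to it in the critical case, and we do not treat the endpoint $c=c^*$.

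The main difficulty is that the interface is unbounded and its direction is unknown, so that comparison with a fixed profile is not available. We first classify all limits of a wave as $x\to-\infty$. Here the unstable state is excluded by following the drift $V$ back to the quenching line (Lemma \ref{notheta}). We then show that perturbations of the interface are carried away from the contact point, by attaching a receding bend to the wave (Lemma \ref{barrier}). Several ingredients are adapted from earlier work: approximation on truncated domains and sliding from \cite{BN}, counter-propagation from \cite{FZ}, the use of extremal slopes from \cite{HMR2}, and the barriers of \cite{AW,FM,NT}. A weight similar to that of Lemma \ref{weight1} appears in \cite{MS2}. Our selection law is a nonlinear counterpart of the Melnikov computation in \cite{MS2} and is related to the momentum identities in \cite{MS1}.

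Section 2 contains the assumptions and the analysis of forced waves. In Section 3 we study the far field and construct the traveling wave. Section 4 deals with the Cauchy problem in the noncritical and critical cases, and Section 5 gives two applications.

\section{Preliminaries}

Throughout, $f_l,f_r\in C^2(\R)$ satisfy the following conditions.
\begin{enumerate}
\item[{\bf (H1)}] $f_l$ has exactly three zeros $-1<\theta<1$ in $[-1,1]$, and $f_l'(\pm1)<0<f_l'(\theta)$.
\item[{\bf (H2)}] $f_r'<0$ on $[-1,1]$, and $f_r(z_0)=0$ for some $z_0\in(-1,1)$.
\item[{\bf (H3)}] $g:=f_l-f_r$ has exactly one zero $\kappa$ in $[-1,1]$.
\end{enumerate}
Thus $g<0$ on $[-1,\kappa)$ and $g>0$ on $(\kappa,1]$. Replacing $u(t,x,y)$ by $-u(t,x,-y)$ if necessary, we assume that $\sigma\ge0$. We set $K=\max_{[-1,1]}\max\{|f_l'|,|f_r'|\}$ and fix $\mu>0$ and $\delta_0\in(0,1)$ such that
$$f_r'(u)\le-\mu\ \text{ for }|u|\le1,\qquad f_l'(u)\le-\mu\ \text{ for }\big||u|-1\big|\le\delta_0 .$$
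Recall that $\phi$ tends to its limits exponentially and that $|\phi''|\le C|\phi'|\le C^2(1-|\phi|)$. Solutions of the nonlinear equations are strong solutions with values in $[-1,1]$. Limits of solutions are taken along subsequences and in $C^1_{loc}$, as permitted by the $L^p$ estimates. The letter $C$ denotes constants that may change from line to line.

A solution $q$ of \eqref{forced} is called a {\it forced wave}. It is of {\it type} $\pm$ if $q(-\infty)=\pm1$. Define
$$c^*=\sup\{c>0:\ \text{forced waves of both types exist}\},\qquad\sup\emptyset:=0 .$$
We say that $q$ is {\it unstable} if
$$\mathcal Q(\varphi):=\int e^{cx}\big(\varphi'^2-f_u(x,q)\varphi^2\big)\,dx<0$$
for some $\varphi\in C_c^\infty(\R)$. In that case $L_q:=\partial_x^2+c\partial_x+f_u(x,q)$ has a positive principal Dirichlet eigenvalue on some bounded interval.

\begin{lemma}\label{ode}
Let $c>0$ and let $q$ be a forced wave.
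\begin{itemize}
\item[{\rm(i)}] On $[0,\infty)$, either $q\equiv z_0$ or $(q-z_0)q'<0$. Moreover, $q-z_0=O(e^{-\nu_0x})$ as $x\to\infty$ for some $\nu_0>c$.
\item[{\rm(ii)}] Either $q\equiv\theta=\kappa$, or $q$ is of type $+$ or $-$.
\item[{\rm(iii)}] If $q$ is of type $\pm$ and is not unstable, then $\mp q'>0$ on $\R$ and $\pm(q(0)-\kappa)\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $q\ge z_0$ and $q'\ge0$ at some $x_1\ge0$, not both with equality. Since $(e^{cx}q')'=-e^{cx}f_r(q)$, $q$ then increases to a zero of $f_r$ larger than $z_0$, which is impossible. The symmetric situation is also impossible. Hence $q$ lies on the stable manifold of the saddle $z_0$, and $\nu_0$ is the positive root of $\nu_0^2-c\nu_0+f_r'(z_0)=0$.

(ii) On $(-\infty,0]$ the energy $\frac12q'^2+\int_\theta^qf_l$ is nonnegative and has derivative $-cq'^2$. So $q(-\infty)$ is a zero of $f_l$. If it is $\theta$, then $q\equiv\theta$ on $(-\infty,0]$, and (i) gives $\theta=z_0=\kappa$.

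(iii) Let $q$ be of type $+$. By (i), $q\not\equiv1$ on $(-\infty,0]$, so $q'<0$ near $-\infty$. If $q'$ has a first zero $x_1\le0$, then $\mathcal Q(q'{\bf 1}_{x<x_1})=0$. Since $\mathcal Q\ge0$, this function solves $L_q\varphi=0$ on $\R$, which is impossible. Hence $q'<0$ on $\R$ by (i). Integration by parts gives $0\le\mathcal Q(q')=g(q(0))|q'(0)|$. Type $-$ is symmetric.
\end{proof}

\begin{prop}\label{pm}
Let $0<c<c^*$. Then there are forced waves $p_\pm$ of type $\pm$ with the following properties.
\begin{itemize}
\item[{\rm(i)}] $\mp p_\pm'>0$, $p_-(0)<\kappa<p_+(0)$, and all forced waves lie between $p_-$ and $p_+$.
\item[{\rm(ii)}] There are numbers $p_-(0)<\beta_-<\beta_+<p_+(0)$ such that every other forced wave $q$ satisfies $\beta_-<q(0)<\beta_+$ and is unstable or identically equal to $\kappa$.
\item[{\rm(iii)}] With $\Sigma=\int_\R\phi'^2$ and $\Sigma_\pm=\int_\R p_\pm'^2$,
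\begin{equation}\label{area0}
\int_{p_-(0)}^{p_+(0)}g(u)\,du=\sigma\Sigma-c(\Sigma_+-\Sigma_-),
\end{equation}
and this number is positive if $c=\sigma$.
\end{itemize}
\end{prop}

\begin{proof}
Write $q'=-k_l(q)$ on the orbit leaving $1$ for the equation with $f_l$, as long as it is decreasing. Write $q'=-k_r(q)$, $q>z_0$, on the stable manifold of $z_0$ for the equation with $f_r$. Then $k_j'=c-f_j/k_j$ for $j=l,r$. Let $I\subset(z_0,1)$ be the largest interval with right endpoint $1$ on which $k_l>0$. Decreasing forced waves of type $+$ correspond to the zeros of $D=(k_l^2-k_r^2)/2$ in $I$. We have $D<0$ near $1$ and
$$D'=\frac{2c}{k_l+k_r}D-g .$$
So, after multiplication by a positive integrating factor, $D$ is strictly increasing below $\kappa$ and strictly decreasing above $\kappa$. In particular, $D$ has at most one zero in $I\cap[\kappa,1)$.

Since $1$ is a supersolution and $-1$ is a subsolution, there is a maximal forced wave $\bar q<1$ for every speed. It is not unstable, for otherwise adding a small multiple of a principal eigenfunction would give a larger subsolution. Choose $c'>c$ for which both types exist. By Lemma \ref{ode}, the maximal wave of speed $c'$ is decreasing and of type $+$, so $D(u_1;c')=0$ for some $u_1\ge\kappa$. The slopes at the saddles and the equations for $k_j$ show that $k_l$ is strictly decreasing in $c$ and $k_r$ is strictly increasing in $c$. Hence $D(u_1;c)>0$, and $D(\cdot;c)$ has a zero in $(u_1,1)$. This zero defines $p_+$. By Lemma \ref{ode}(iii), every other wave of type $+$ is unstable, so $p_+$ is the maximal wave. The construction of $p_-$ is symmetric. This proves (i) and the last assertion of (ii).

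Suppose that forced waves $q_n\ne p_+$ satisfy $q_n(0)\to p_+(0)$, and hence $q_n'(0)\to p_+'(0)\ne0$. We may assume that $q_n=Q(\cdot+a_n)$ on $(-\infty,0]$ for one fixed orbit $Q$ leaving $1$ or $-1$. The sequence $a_n$ is bounded, since otherwise $Q'(a_n)\to0$ along a subsequence. Thus a translate of $Q$ equals $p_+$ on $(-\infty,0]$. For large $n$, $q_n$ is then decreasing and of type $+$ with $q_n(0)>\kappa$, so $q_n=p_+$. This contradiction and its symmetric version prove (ii).

Set $D_0(u)=\int_u^1f_l+\int_{z_0}^uf_r$, so that $D_0'=-g$. Multiplying \eqref{forced} by $p_\pm'$ and integrating, and using $\int_{-1}^1f_l=\sigma\Sigma$, we get
\begin{equation}\label{D0}
D_0(p_+(0))=c\Sigma_+,\qquad D_0(p_-(0))=\sigma\Sigma+c\Sigma_- .
\end{equation}
This gives \eqref{area0}. If $c=\sigma$, then $k_l$ is the slope of $\phi$, so $D(z_0)>0$ and hence $D>0$ on $[z_0,p_+(0))$. Therefore
$$\Sigma_+=\int_{z_0}^{p_+(0)}k_r+\int_{p_+(0)}^1k_l<\int_{-1}^1k_l=\Sigma,$$
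and (iii) follows.
\end{proof}

In the rest of Sections 2--4 we assume that $0<c<c^*$.

\begin{lemma}\label{weight1}
There are $v_\pm\in W^{2,\infty}(\R)$ such that $v_\pm\ge0$, $L_{p_\pm}(1+v_\pm)\le-\mu$, and $v_\pm,v_\pm',v_\pm''\to0$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
Let $p=p_\pm$ and $\varphi=|p'|$. The function $\chi=(f_u(x,p)+\mu)^+$ has compact support. We have $L_p\varphi=0$ for $x\neq0$, and $\varphi'$ has the negative jump $-|g(p(0))|$ at $0$. Define $\xi$ by
$$e^{cx}\varphi^2\xi'=\int_x^\infty e^{c\,\cdot}\chi\varphi\quad(x>0),\qquad
e^{cx}\varphi^2\xi'=-\int_{-\infty}^xe^{c\,\cdot}\chi\varphi\quad(x<0),$$
and choose $\xi(0)$ so that $v=\varphi\xi$ is $C^1$. Since $\xi'$ has a nonnegative jump, $\xi\ge\xi(0)\ge0$. Also $\xi$ is constant near $\pm\infty$, and $L_pv=-\chi$.
\end{proof}

Put $G(u)=\int_{z_0}^ug$ and
$$E[v]=\int_\R e^{cx}\Big(\frac12v'^2-\int_{z_0}^vf(x,u)\,du\Big)dx .$$
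For a forced wave $q$, integrating the derivative of $e^{cx}(\frac12q'^2+\int_{z_0}^qf)$ over each half-line gives $cE[q]=-G(q(0))$. Now let $W$ be a steady state of \eqref{mov} on $\R\times(y_0,\infty)$ with $p_-\le W\le p_+$. By Lemma \ref{ode}(i) and elliptic estimates, $W-z_0$, $\nabla W$ and $\nabla W_y$ are $O(e^{-\nu_0x})$ as $x\to\infty$. Multiplying the equation by $e^{cx}W_y$, we find
\begin{equation}\label{J}
\frac{d}{dy}\Big(\frac12\int e^{cx}W_y^2\,dx-E[W(\cdot,y)]\Big)=-s\int e^{cx}W_y^2\,dx .
\end{equation}

\begin{lemma}\label{sign}
Let $W$ be as above, with $y_0\ge-\infty$ and $W_y\le0$. If $W(\cdot,y_0)=p_+$ and $W(\cdot,\infty)=q\notin\{p_-,p_+\}$, then $s>0$. Symmetrically, if $y_0=-\infty$, $W(\cdot,\infty)=p_-$ and $W(\cdot,-\infty)\notin\{p_-,p_+\}$, then $s<0$.
\end{lemma}

\begin{proof}
It suffices to prove the first statement. Suppose that $s\le0$, and note that $q$ is a forced wave. If $q\equiv\kappa$, then \eqref{J} gives $-E[q]\ge-E[p_+]$. This means $G(\kappa)\ge G(p_+(0))$, which is false. Otherwise $q$ is unstable. Let $\varphi>0$ be a Dirichlet eigenfunction of $L_q$ on a bounded interval, with eigenvalue $\lambda>0$, and set $j(y)=\int e^{cx}(W-q)\varphi\,dx$. Then $j>0$, $j'\le0$, and Green's formula gives $j''+sj'+\lambda j/2\le0$ for large $y$. So $j$ is positive, nonincreasing and strictly concave on a half-line, which is impossible.
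\end{proof}

The next lemma concerns the linearization of \eqref{lim},
\begin{equation}\label{lin}
\Delta w+V\cdot\nabla w+f_l'(W)w=0\quad\text{in }\R^2 .
\end{equation}

\begin{lemma}\label{mp}
Let $W$ solve \eqref{lim} and let $w$ be a bounded solution of \eqref{lin}.
\begin{itemize}
\item[{\rm(i)}] If $w\ge0$ on $\{|W|<1-\delta_0\}$, then $w>0$ or $w\equiv0$ in $\R^2$.
\item[{\rm(ii)}] If $W=\phi(z)$, where $(z,\tau)$ are orthonormal coordinates, then $w$ is a multiple of $\phi'(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) On the open set $\{w<0\}$ we have $f_l'(W)\le-\mu$. The maximum principle for bounded functions shows that this set is empty, and the strong maximum principle completes the proof.

(ii) The derivative $w_\tau$ is a bounded solution of \eqref{lin}. Let $k$ be the supremum of $w_\tau/|\phi'|$ over $\{|\phi|<1-\delta_0\}$. Translate $w$ in $\tau$ along a maximizing sequence. By (i), the limit satisfies $\tilde w_\tau\equiv k|\phi'|$, and boundedness forces $k=0$. The same holds for $-w$, so $w_\tau\equiv0$ by (i). Repeating the argument with $w/|\phi'|$ gives the claim.
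\end{proof}

\section{Traveling waves}

A {\it contact wave} with speed $s$ is a steady state $U$ of \eqref{mov} such that
$$U_y<0,\qquad U(x,-\infty)=p_+(x),\qquad U(x,\infty)=p_-(x).$$
Since $p_\pm(\infty)=z_0$, these limits are uniform on each half-plane $x\ge-R$. Harnack's inequality gives $|\nabla U_y|\le C|U_y|$. Integrating \eqref{J}, we obtain for every contact wave
\begin{equation}\label{area}
c\,s\iint_{\R^2}e^{cx}U_y^2\,dx\,dy=\int_{p_-(0)}^{p_+(0)}\big(f_l(u)-f_r(u)\big)\,du .
\end{equation}
A {\it limit profile} of $U$ is a limit of translates $U(\cdot+X_n)$, where $X_n=(x_n,y_n)$ and $x_n\to-\infty$. Limit profiles solve \eqref{lim}, and they form a set that is closed under translations and limits.

Write $\br r=\sqrt{1+r^2}$ and
$$P_r(x,y)=\phi\Big(\frac{y+rx}{\br r}\Big),\qquad H(r)=\sigma\br r-cr,\qquad s_0=\inf_\R H .$$
Then $P_r$ solves \eqref{lim} if and only if $s=H(r)$. The function $H$ is convex. For $\sigma\le c$ it is strictly decreasing, with $s_0=-\infty$ if $\sigma<c$ and $s_0=0$ if $\sigma=c$. For $\sigma>c$ it attains its minimum $s_0=\sqrt{\sigma^2-c^2}$ at $r=c/s_0$. If $s$ is in the range of $H$, we put
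$$m=\min\{r:H(r)\le s\},\qquad m^\sharp=\sup\{r:H(r)\le s\}\in(0,\infty],\qquad\psi=\arctan m .$$
Note that $m^\sharp=\infty$ when $\sigma\le c$. In the coordinates $z=x\sin\psi+y\cos\psi$ and $\tau=x\cos\psi-y\sin\psi$ we have $P_m=\phi(z)$ and
$$V\cdot\nabla=\sigma\partial_z+\nu\partial_\tau,\qquad \nu=c\cos\psi-s\sin\psi=-H'(m)/\cos\psi\ge0 .$$

We call a contact wave {\it outgoing} if $s$ is in the range of $H$ and every limit profile is $1$, $-1$, or a translate of $P_m$. An outgoing wave is {\it critical} if $s=s_0$. Otherwise it is {\it noncritical}, and then $\nu>0$. For $x$ near $-\infty$, define $h(x)$ by $U(x,h(x))=0$. If $U$ is outgoing, then by compactness and monotonicity in $y$,
\begin{equation}\label{angle}
h'(x)\to-m,\qquad \sup_y\big|U(x,y)-\phi\big((y-h(x))\cos\psi\big)\big|\to0\qquad\text{as }x\to-\infty .
\end{equation}
Thus $U$ has the contact angle $\pi/2+\psi$, measured inside the phase $1$. Up to the reflection of $y$, this implies the definition in \cite{MS2}.

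\subsection{The behavior at infinity}

In this subsection $U$ is an arbitrary contact wave.

\begin{lemma}\label{notheta}
The constant $\theta$ is not a limit profile.
\end{lemma}

\begin{proof}
Let $\mathcal I=\frac12U_x^2+\int_\theta^Uf_l\ge0$. For $x<0$, the equation gives
\begin{equation}\label{I}
V\cdot\nabla\mathcal I=-c^2U_x^2-cU_x(U_{yy}+sU_y)+s\big(U_xU_{xy}+f_l(U)U_y\big)\le C|U_y| .
\end{equation}
We claim that there are $\ep,R>0$ such that
\begin{equation}\label{decay}
V\cdot\nabla\log|U_y|\le-f_l'(\theta)/2\qquad\text{wherever }x\le-R\text{ and }\mathcal I+|U_y|\le\ep .
\end{equation}
If not, the inequality fails at points $X_n$ with $x_n\to-\infty$ and $(\mathcal I+|U_y|)(X_n)\to0$. The corresponding limit profile is independent of $y$ by the strong maximum principle. It equals $\theta$ by uniqueness for ordinary differential equations. By Harnack's inequality, $U_y(\cdot+X_n)/U_y(X_n)$ converges to a positive solution of
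$$\Delta w+V\cdot\nabla w+f_l'(\theta)w=0\quad\text{in }\R^2,$$
and $k:=\sup(V\cdot\nabla w/w)$ is finite with $k\ge-f_l'(\theta)/2$. Normalized translates of $w$ along a maximizing sequence converge to a positive solution $\tilde w$. The strong maximum principle gives $V\cdot\nabla\tilde w\equiv k\tilde w$. Hence $\tilde w=e^{kV\cdot X/|V|^2}\chi$, where $\chi$ depends only on the coordinate orthogonal to $V$ and
$$\chi''+\big(k^2/|V|^2+k+f_l'(\theta)\big)\chi=0 .$$
Since $\chi>0$ on $\R$, we get $k\le-f_l'(\theta)$. This contradiction proves \eqref{decay}.

Now suppose that $U(\cdot+X_n)\to\theta$ with $x_n\to-\infty$, and follow the ray $X_n+tV$, $t\ge0$. As long as \eqref{decay} applies, $|U_y|$ decays exponentially along the ray, and \eqref{I} gives
$$\mathcal I+|U_y|\le\mathcal I(X_n)+C|U_y(X_n)| .$$
The right-hand side tends to $0$. So, for large $n$, \eqref{decay} applies until the ray reaches a point $(-R,y_n')$, and $\mathcal I+|U_y|\to0$ at these points. Since $U_y<0$, we must have $|y_n'|\to\infty$. But then $U_x(-R,y_n')\to p_\pm'(-R)\ne0$, contrary to $\mathcal I\to0$.
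\end{proof}

\begin{lemma}\label{slopes}
Assume that $\phi(x)$ is not a limit profile, which is automatic if $c\ne\sigma$. Then $s$ is in the range of $H$. Moreover, either $U$ is outgoing, or $m<m^\sharp<\infty$ and $P_{m^\sharp}$ is a limit profile. In particular, every contact wave is outgoing if $\sigma<c$.
\end{lemma}

\begin{proof}
A limit profile independent of $y$ solves $q''+cq'+f_l(q)=0$ on $\R$. It is constant or connects two zeros of $f_l$, with strictly decreasing energy. By Lemma \ref{notheta}, $\theta$ is not one of its limits. Since $\sigma\ge0$, it is therefore $\pm1$, or else $c=\sigma$ and it is a translate of $\phi(x)$. The latter is excluded. Hence every nonconstant limit profile $W$ satisfies $W_y<0$ and $W(x,\mp\infty)=\pm1$. By compactness, $|U_y|$ is bounded away from zero on $\{|U|<1-\delta_0\}$ for $x$ near $-\infty$.

Let $m_-\le m_+$ be the lower and upper limits of $U_x/U_y$ as $x\to-\infty$ in this set. They are finite. Lemma \ref{mp}(i) shows that every limit profile satisfies
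$$W_x-m_+W_y\ge0\ge W_x-m_-W_y\quad\text{in }\R^2 .$$
Take a limit profile along a sequence realizing $m_+$. The first inequality is an equality at the origin, and hence everywhere. Thus $W$ is a function of $y+m_+x$ connecting $1$ to $-1$. By (a), it is a translate of $P_{m_+}$, and $H(m_+)=s$. Likewise $H(m_-)=s$. If $m_+=m$, then $m_-=m$, all limit profiles satisfy $W_x=mW_y$, and $U$ is outgoing. Otherwise $m_+=m^\sharp>m$.
\end{proof}

\begin{lemma}\label{expo}
If $U$ is outgoing and noncritical, then there is $\eta>0$ such that, after a translation in $y$,
\begin{equation}\label{exp}
|U-P_m|+|\nabla(U-P_m)|\le Ce^{\eta x}\qquad\text{for }x\le0,\ y\in\R .
\end{equation}
\end{lemma}

\begin{proof}
For $x\le-R$, with $R$ large, set
$$e(x)=\sup_y\Big\{\big|U(x,y)-\phi\big((y-h(x))\cos\psi\big)\big|+|U_\tau(x,y)|\Big\}.$$
Then $e(-\infty)=0$ and $|h'+m|\le Ce$. We claim that, for some $L>0$,
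\begin{equation}\label{three}
e(x)\le\frac12\sup_{|x'-x|\le L}e(x')\qquad\text{for all }x\le-R-2L .
\end{equation}
Otherwise there are $x_n\le-R-2n$ such that $e_n:=e(x_n)>0$ and $e\le2e_n$ on $[x_n-n,x_n+n]$. The functions
$$v_n(x,y)=\big(U(x+x_n,y+h(x_n))-P_m(x,y)\big)/e_n$$
vanish at the origin and satisfy $|v_n|\le C(1+|x|)$ and $|\partial_\tau v_n|\le2$ for $|x|\le n$. They converge to a solution $v$ of \eqref{lin} with $W=P_m$. Lemma \ref{mp}(ii), applied to $v_\tau$, gives $v=a\tau\phi'(z)+v_0(z)$. Here $v_0$ grows at most linearly and
$$v_0''+\sigma v_0'+f_l'(\phi)v_0=-a\nu\phi' .$$
Multiplying by $e^{\sigma z}\phi'$ and integrating, we get $a\nu=0$, so $a=0$. Then $v=v_0(z)$ is bounded, because it is bounded on the line $x=0$. Thus $v$ is a multiple of $\phi'$, and it vanishes at the origin. Hence $v\equiv0$.

On the other hand, $|v_n|+|\partial_\tau v_n|\ge\frac12$ at some point $(0,y_n)$. By what we have just shown, $|y_n|\to\infty$. Then $v_n(\cdot,\cdot+y_n)$ converges to a nonzero solution of $\Delta v+V\cdot\nabla v+f_l'(\pm1)v=0$ with at most linear growth. This contradicts the maximum principle and proves \eqref{three}.

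It follows that $\sup_{x'\le x}e(x')$ decays exponentially as $x\to-\infty$. So $h(x)+mx$ converges exponentially to a limit, which we translate to $0$. Elliptic estimates now give \eqref{exp}.
\end{proof}

\subsection{The existence and the selection law}

We can now state our first main result.

\begin{thm}\label{exist}
Assume {\bf(H1)}--{\bf(H3)} and let $0<c<c^*$. Then there is an outgoing contact wave $U$, and the following statements hold.
\begin{itemize}
\item[{\rm(i)}] The speed and the angle satisfy $c\sin\psi+s\cos\psi=\sigma$ and the area rule \eqref{area}. Consequently,
\begin{equation}\label{young}
\Sigma\sin\psi=\Sigma_+-\Sigma_-+s\Lambda,\qquad\text{where }\ \Lambda=\iint_{\R^2}e^{cx}U_y^2-\frac{\Sigma\cos\psi}{c}.
\end{equation}
\item[{\rm(ii)}] Either $U$ is noncritical and a translate of it satisfies \eqref{exp}, or
$$\sigma>c,\qquad s=\sqrt{\sigma^2-c^2},\qquad\sin\psi=c/\sigma .$$
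\end{itemize}
\end{thm}

\begin{proof}
{\it Step 1. Approximation.} Let $S=K+2$. Consider the continuous functions $v$ on $\R\times[-n,n]$ that are nonincreasing in $y$ and satisfy $p_-\le v\le p_+$. They form a closed convex set for locally uniform convergence. Given such a $v$ and $s\in[-S,S]$, let $\mathcal T(v,s)$ be the bounded solution of
$$-\Delta w-V\cdot\nabla w+Kw=Kv+f(x,v),\qquad w(\cdot,\mp n)=p_\pm .$$
The maximum principle, applied to $w-p_\pm$ and to $w(x,y+b)-w(x,y)$, shows that $w$ belongs to the same set. Let $\Pi$ be the projection of $\R$ onto $[-S,S]$. The map
$$(v,s)\mapsto\big(\mathcal T(v,s),\ \Pi(s+v(0,0)-\beta_-)\big)$$
is continuous and compact. By the Schauder--Tychonoff theorem, it has a fixed point $(U_n,s_n)$.

If $s_n=S$, then $U_n(0,0)\ge\beta_-$, while the maximum principle for $e^{y+n}(U_n-p_-)$ gives $U_n-p_-\le2e^{-y-n}$. If $s_n=-S$, then $U_n(0,0)\le\beta_-$ and similarly $p_+-U_n\le2e^{y-n}$. Both are impossible for large $n$. Hence $|s_n|<S$ and $U_n(0,0)=\beta_-$. Let $(U,s)$ be a limit of $(U_n,s_n)$.

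{\it Step 2. $U$ is a contact wave.} The limits $U(\cdot,\pm\infty)$ are forced waves. Proposition \ref{pm}(ii) gives $U(\cdot,\infty)=p_-$, and $q:=U(\cdot,-\infty)\ne p_-$. Suppose that $q\ne p_+$. Then $s<0$ by Lemma \ref{sign}, and $q(0)<\beta_+$. Choose $y_n\in(-n,0)$ with $U_n(0,y_n)=\beta_+$. Then $y_n\to-\infty$, and $U_n(\cdot,\cdot+y_n)$ converges to a steady state $W\ge q$ on $\R\times(y_0,\infty)$, where $-\infty\le y_0<0$ and $W(0,0)=\beta_+$. We have $W(\cdot,y_0)=p_+$, by the boundary condition or by Proposition \ref{pm}(ii). Also $W(\cdot,\infty)\notin\{p_-,p_+\}$. Lemma \ref{sign} now gives $s>0$, a contradiction. So $q=p_+$, and $U_y<0$ by the strong maximum principle.

{\it Step 3. $U$ is outgoing.} First let $s\le s_0$, so that $\sigma\ge c$. If $\sigma=c$, then \eqref{area} and Proposition \ref{pm}(iii) give $s>0=s_0$, which is impossible. So $\sigma>c$, and Lemma \ref{slopes} shows that $s=s_0$ and that $U$ is outgoing.

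Now let $s>s_0$, and choose $r>\max\{m,0\}$ with $H(r)<s$. For small $\delta\in(0,1)$ and all large $n$,
$$\frac{s_n-H(r)}{\br r}\,\phi'+f_l(\phi+\delta)-f_l(\phi)<0\quad\text{on }\R .$$
Thus the translates of $P_r+\delta$ are strict supersolutions of the equation for $U_n$ in $x<0$. Fix $L$ with $\phi(-L/\br r)>1-\delta$. We claim that if $x_0<0$ and $U(x_0,y_0)<-1+\delta$, then
\begin{equation}\label{out}
U(x,y)\le P_r(x-x_0,y-y_0-L)+\delta\qquad\text{for }x\le x_0,\ y\in\R .
\end{equation}
For large $n$, compare $U_n$ with $P_r(x-x_0,y-b)+\delta$, $b\ge y_0+L$, on $\{x\le x_0,\ |y|\le n\}$. This function exceeds $1$ on the bottom, on $\{x=x_0,\ y\le y_0\}$, and for $x$ near $-\infty$ uniformly in $b$. On the rest of the boundary it exceeds $-1+\delta$, while $U_n<-1+\delta$ there by the monotonicity of $U_n$ and $p_-$. For large $b$ it exceeds $1$ everywhere. As $b$ decreases, the strong maximum principle rules out a first contact. Letting $n\to\infty$ gives \eqref{out}.

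Every limit profile inherits \eqref{out}, with arbitrary $x_0$. The function $\phi(x\sin\psi'+y\cos\psi')$ violates it if $\arctan r<\psi'\le\pi/2$, as one sees along a ray with direction $(-1,r')$, where $r<r'<\tan\psi'$. This excludes $\phi(x)$, and also $P_{m^\sharp}$ when $m^\sharp<\infty$. By Lemma \ref{slopes}, $U$ is outgoing.

Statement (ii) now follows from Lemma \ref{expo}. The first relation in (i) is $s=H(m)$. By this relation, the left-hand side of \eqref{area} equals $\sigma\Sigma-c\Sigma\sin\psi+cs\Lambda$. Comparing with \eqref{area0} gives \eqref{young}.
\end{proof}

\begin{rem}
{\rm By \eqref{area}, the contact point slides in the direction given by the sign of $\int_{p_-(0)}^{p_+(0)}(f_l-f_r)$. If this integral vanishes, then $s=0$ and $\sin\psi=\sigma/c$. In that case \eqref{young} is Young's law with the surface tensions $\Sigma$, $\Sigma_+$ and $\Sigma_-$. For $c>c^*$ one of the two types of forced waves is missing, so no wave can connect them.}
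\end{rem}

\section{Global dynamics}

Let $U$ be an outgoing contact wave with speed $s$. We study \eqref{mov} with this $s$, and we write $P=P_m$, $x^-=\max\{-x,0\}$ and
$$\mathcal Nu=u_t-\Delta u-V\cdot\nabla u-f(x,u).$$
The operator $\mathcal N_l$ is defined in the same way with $f_l(u)$ in place of $f(x,u)$.

Let $\mathcal B_\pm$ be the set of measurable data $\R\to[-1,1]$ for which the solution of $v_t=v_{xx}+cv_x+f(x,v)$ converges uniformly to $p_\pm$. A measurable function $u_0:\R^2\to[-1,1]$ is {\it front-like} if there are $v_0^\pm\in\mathcal B_\pm$, $m_1<m^\sharp$ and $m_2,Y_0\in\R$ such that
$$u_0(x,y)\le v_0^-(x)\ \text{ for }y\ge m_1x^-+Y_0,\qquad u_0(x,y)\ge v_0^+(x)\ \text{ for }y\le m_2x^--Y_0 .$$
When $\sigma\le c$, this puts no restriction on the initial angle. By the next lemma, the step datum $-{\rm sgn}\,y$ is always front-like.

\begin{lemma}\label{enter}
There is $\ep_1>0$ such that all data $\ge p_+-\ep_1$ belong to $\mathcal B_+$ and all data $\le p_-+\ep_1$ belong to $\mathcal B_-$. If $u_0$ is front-like and $\ep>0$, then there are $T,Y>0$ such that the solution $u$ satisfies $p_--\ep\le u(T)\le p_++\ep$ on $\R^2$ and
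$$u(T)\le p_-+\ep\ \text{ for }y\ge m_1x^-+Y,\qquad u(T)\ge p_+-\ep\ \text{ for }y\le m_2x^--Y .$$
\end{lemma}

\begin{proof}
The solution with datum $1$ decreases locally uniformly to the maximal forced wave $p_+$. The convergence is uniform for $x\le0$ because $p_+(-\infty)=1$, and for $x\ge0$ because $f_r'\le-\mu$. By Lemma \ref{weight1}, $p_+-\ep e^{-\beta t}(1+v_+)$ is a subsolution for small $\ep,\beta>0$. This and the symmetric argument prove the first assertion and the global bounds on $u(T)$.

Let $v$ be the solution with datum $v_0^-$, and take $T$ so large that $v(T)\le p_-+\ep/2$. The function $(u-v)^+$ is a subsolution of $w_t=\Delta w+V\cdot\nabla w+Kw$, and it vanishes initially for $y\ge m_1x^-+Y_0$. The heat kernel formula gives $(u-v)^+(T)\le\ep/2$ for $y\ge m_1x^-+Y$ if $Y$ is large. The remaining inequality is symmetric.
\end{proof}

Choose a smooth $\vartheta:\R\to[0,1]$ with $\vartheta=0$ on $(-\infty,-1]$ and $\vartheta=1$ on $[1,\infty)$, and set
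$$w=1+\vartheta(y)v_-(x)+(1-\vartheta(y))v_+(x),\qquad \mathcal L_Z=\Delta+V\cdot\nabla+f_u(x,Z).$$

\begin{lemma}\label{weight2}
For all large $C_0$, we have $\mathcal L_Uw+C_0U_y\le-\mu/2$ almost everywhere.
\end{lemma}

\begin{proof}
Since $\mathcal L_Uw$ is bounded, it suffices to show that $\limsup\mathcal L_Uw(X_n)\le-\mu$ whenever $U_y(X_n)\to0$ and $x_n\ne0$. If $x_n$ is bounded, then $|y_n|\to\infty$ and Lemma \ref{weight1} applies. If $|x_n|\to\infty$, then $\mathcal L_Uw(X_n)=f_u(x_n,U(X_n))+o(1)$. For $x_n\to\infty$ we use $f_r'\le-\mu$. For $x_n\to-\infty$ we have $|U(X_n)|\to1$, because $U$ is outgoing.
\end{proof}

\subsection{The noncritical case}

Assume that $s>s_0$, and normalize $U$ by \eqref{exp}. Fix $a_\pm>0$ with $m+a_+<m^\sharp$, and put $\gamma=(s-H(m+a_+))/(2a_+)>0$. By convexity,
\begin{equation}\label{secant}
\frac{s-H(r)}{r-m}\ge2\gamma\qquad\text{for }r\le m+a_+,\ r\ne m .
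\end{equation}
For $a\in[-a_-,a_+]$, $R>0$ and $\delta,\lambda\in(0,1)$, define
$$\xi=\lambda(x+\gamma t+R),\qquad\rho=\frac1{1+e^\xi},\qquad\ell=\frac a\lambda\log(1+e^{-\xi}),\qquad r=m+a\rho,$$
$$\Phi(t,x,y)=\phi(\hat z)+\delta a\rho,\qquad\hat z=\frac{y+mx-\ell}{\br r}.$$
This front has a bend at $x=-R-\gamma t$. It is close to $P_m$ on the right of the bend, and to a translate of $P_{m+a}$ on the left.

\begin{lemma}\label{bend}
There are $\delta>0$ and $\lambda\in(0,\eta]$, independent of $a$ and $R$, such that $\delta|a|\le\delta_0/2$ and
\begin{itemize}
\item[{\rm(i)}] $a\,\mathcal N_l\Phi\ge0$;
\item[{\rm(ii)}] $a\big(\Phi(t,x,y)-P(x,y-\ell/2)\big)\ge0$;
\item[{\rm(iii)}] $|\Phi-P|+|\Phi_y-P_y|\le C|a|e^{-\xi}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\ell_x=-a\rho$ and $\ell_t=-a\gamma\rho$, while $r_t$, $r_x$ and $r_{xx}$ are $O(\lambda|a|\rho)$. Up to errors $O(\lambda|a|\rho(1+\hat z^2))$, it follows that
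$$\hat z_t=\frac{a\gamma\rho}{\br r},\qquad\nabla\hat z=\frac{(r,1)}{\br r},\qquad|\nabla\hat z|^2=1,\qquad\Delta\hat z=0 .$$
Since $\phi'$ and $\phi''$ decay exponentially,
$$\mathcal N_l\Phi=\frac{|\phi'(\hat z)|}{\br r}\big(s-H(r)-a\gamma\rho\big)-\delta a\rho f_l'(\tilde u)+O(\lambda|a|\rho),$$
where $|\tilde u-\phi(\hat z)|\le\delta|a|$. For $a\ne0$, \eqref{secant} yields
$$\frac{\mathcal N_l\Phi}{a\rho}\ge\frac{\gamma|\phi'(\hat z)|}{\br r}-\delta f_l'(\tilde u)-C\lambda .$$
For small $\delta$ the first two terms add up to at least $\delta\mu$. Indeed, $f_l'(\tilde u)\le-\mu$ where $|\phi|\ge1-\delta_0/2$, and $|\phi'|$ is bounded below elsewhere. Taking $\lambda$ small gives (i).

For (ii), let $a>0$ and $Z_0=y+mx-\ell/2$. We have $\ell\ge a\rho/\lambda$ and $|\br r^{-1}-\br m^{-1}|\le a\rho$. If $|Z_0|\le1/(2\lambda\br r)$, then $\hat z\le Z_0/\br m$. Otherwise, for small $\lambda$, the exponential decay of $\phi'$ gives
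$$\phi(\hat z)\ge\phi(Z_0/\br r)\ge\phi(Z_0/\br m)-\delta a\rho .$$
In both cases (ii) follows. The case $a<0$ is symmetric. Finally, (iii) follows from $\rho\le e^{-\xi}$ and $|\ell|\le|a|e^{-\xi}/\lambda$.
\end{proof}

We now attach the bend to the wave. Set $Z=U+\Phi-P$. By Lemma \ref{bend}(ii), $Z\ge U$ if $a\ge0$, and $Z\le U$ if $a\le0$. Define
$$B_{a,R,\ep}(t,x,y)=\big(Z+\ep e^{-\beta t}w\big)\big(t,x,y-\zeta(t)\big),\qquad\zeta(t)=\frac{C_0\ep}{\beta}(1-e^{-\beta t}).$$

\begin{lemma}\label{barrier}
There are positive constants $\beta,C_0,C_1,R_0,\ep_*$ with the following property. If
$$R\ge R_0,\qquad a\ep\ge0,\qquad C_1|a|e^{-\lambda R}\le|\ep|\le\ep_*,$$
then $B_{a,R,\ep}$ is a supersolution of \eqref{mov} for $\ep>0$ and a subsolution for $\ep<0$. For $a=0$, where $Z=U$, this also holds if $U$ is critical.
\end{lemma}

\begin{proof}
For $x<0$,
$$\mathcal NZ-\mathcal N_l\Phi=f_l(U)+f_l(\Phi)-f_l(P)-f_l(U+\Phi-P)=O\big(|U-P|\,|\Phi-P|\big).$$
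For $x>0$ the same difference is $O(|\Phi-P|)$. By \eqref{exp}, Lemma \ref{bend}(iii) and $\lambda\le\eta$,
\begin{equation}\label{res}
|\mathcal NZ-\mathcal N_l\Phi|\le C|a|e^{-\lambda(R+\gamma t)} .
\end{equation}

Take $C_0$ as in Lemma \ref{weight2}, and so large that $f_l'(\Phi)+C_0\Phi_y\le-\mu$. For $x\ge-R/2$, the pair $(Z,Z_y)$ is within $O(e^{-\lambda R/2})$ of $(U,U_y)$. For $x\le-R/2$, it is within $O(e^{-\eta R/2})$ of $(\Phi,\Phi_y)$, and $w-1$ is small there with two derivatives. Hence, for large $R$,
$$\mathcal L_Zw+C_0Z_y\le-\mu/4 .$$
Put $\ep(t)=\ep e^{-\beta t}$, so that $\zeta'=C_0\ep(t)$, and let $\beta\le\lambda\gamma$. Taylor's formula, Lemma \ref{bend}(i) and \eqref{res} give
$$\frac{\mathcal NB_{a,R,\ep}}{\ep(t)}=\frac{\mathcal NZ}{\ep(t)}-(\mathcal L_Zw+C_0Z_y)-\beta w+O(|\ep|)\ge\frac\mu4-C\Big(\frac1{C_1}+\beta+\ep_*\Big).$$
This is positive if $C_1$ is large and $\beta,\ep_*$ are small. For $a=0$ we have $\mathcal NZ=0$, and only Lemma \ref{weight2} is used.
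\end{proof}

\begin{thm}\label{conv}
Let $U$ be a noncritical outgoing wave, and let $u$ solve \eqref{mov} with a front-like datum. Then there are $b\in\R$ and $\gamma>0$ such that
$$\lim_{t\to\infty}\ \sup\big\{|u(t,x,y)-U(x,y-b)|:\ x\ge-\gamma t/2,\ y\in\R\big\}=0 .$$
\end{thm}

\begin{proof}
Choose $a_\pm$ so that $m_1<m+a_+<m^\sharp$ and $m-a_-<m_2$.

{\it Step 1. Trapping.} Apply Lemma \ref{enter} with $\ep=\ep_*/3$. Take $a=a_+$, and let $R_1$ be so large that Lemma \ref{barrier} applies to $B_1=B_{a_+,R_1,\ep_*}$ and $|U-P|\le\ep$ for $x\le-R_1$. We have $Z\ge U\ge p_-$. For large $b_1$, we also have
$$Z(0,x,y-b_1)\ge p_+(x)-2\ep\qquad\text{for }y\le m_1x^-+Y .$$
For $x\ge-R_1$ this follows from $Z\ge U$. For $x\le-R_1$ it follows from $Z\ge\phi(\hat z)-\ep$ and $\br r\hat z\le Y-b_1+a_+R_1$. Since $w\ge1$, the comparison principle gives
\begin{equation}\label{trap}
u(T+t,x,y)\le B_1(t,x,y-b_1)\qquad\text{for }t\ge0 .
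\end{equation}
A symmetric lower bound holds with $a=-a_-$. By Lemma \ref{bend}(iii), there is $A>0$ such that
\begin{equation}\label{trap2}
U(x,y+A)-o(1)\le u(t,x,y)\le U(x,y-A)+o(1)
\end{equation}
as $t\to\infty$, uniformly for $x\ge-\gamma t/2$.

{\it Step 2. A translate of $U$ is a limit point.} Let $\omega$ be the omega limit set of $u$ for locally uniform convergence. It is compact and invariant. By \eqref{trap2}, there is a smallest $b$ such that $v\le U(\cdot,\cdot-b)$ for all $v\in\omega$. Translating $u$, we may assume that $b=0$. Suppose that $U\notin\omega$. By the strong maximum principle and compactness, $U-v$ has a positive lower bound on each compact set, uniformly in $v\in\omega$.

Put $k=\beta/(2C_0)$. Fix $R\ge R_0$ such that $C_1e^{-\lambda R}\le k$ and $|U_y-P_y|\le k$ for $x\le-R$. We claim that, for small $a>0$,
\begin{equation}\label{gain}
v(x,y)\le Z(0,x,y+a)+ka\qquad\text{for all }v\in\omega\text{ and }(x,y)\in\R^2 .
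\end{equation}
For $x\le-R-2$ we have $\ell\ge2a$, so Lemma \ref{bend}(ii) gives $\Phi(0,x,y+a)\ge P(x,y)$. Hence $Z(0,x,y+a)\ge U(x,y)-ka$. For $x\ge-R-2$ we use $Z(0,x,y+a)\ge U(x,y+a)$. In this half-plane $U_y$ tends to $0$ at infinity, so $U(x,y+a)\ge U(x,y)-ka$ outside a compact set independent of $a\le1$. On that compact set, $v(x,y)\le U(x,y+a)$ for small $a$. This proves \eqref{gain}.

By Lemma \ref{barrier} and the invariance of $\omega$, we have $v(x,y)\le B_{a,R,ka}(t,x,y+a)$ for all $v\in\omega$ and $t\ge0$. Here $\zeta(\infty)=a/2$. Letting $t\to\infty$, we get $v(x,y)\le U(x,y+a/2)$, contrary to the minimality of $b=0$. Thus $u(t_n)\to U$ locally uniformly for some $t_n\to\infty$. By \eqref{trap2}, this convergence is uniform on each half-plane $x\ge-R'$.

{\it Step 3. Convergence.} Let $\ep\in(0,\ep_*]$. Choose $R_2\ge R_0$ with $C_1a_+e^{-\lambda R_2}\le\ep$, and let $B_2=B_{a_+,R_2,\ep}$. We claim that $u(t_n)\le B_2(0)$ for some $n$. Use the index $1$ for the quantities in \eqref{trap} at time $t_n-T$, and the index $2$ for those of $B_2$ at time $0$. For large $n$ we have $\rho_1\le\rho_2$, so $\ell_2-\ell_1$ is nonincreasing in $x$. Consequently, for $x\le-R'$, with $R'>R_2$ fixed and $n$ large,
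$$\br{r_1}\hat z_1-\br{r_2}\hat z_2\ge a_+(R'-R_2)-C,$$
where $C$ is independent of $R'$ and $n$. If $R'$ is large, then either $\hat z_1$ or $-\hat z_2$ is large. In both cases $\phi(\hat z_1)\le\phi(\hat z_2)+\ep/2$. Together with \eqref{exp} and \eqref{trap}, this proves the claim for $x\le-R'$, once $R'$ and then $n$ are large. For $x\ge-R'$ the claim follows from Step 2 and $Z\ge U$.

Comparison with $B_2$ now gives
$$\limsup_{t\to\infty}\ \sup_{x\ge-\gamma t/2}(u-U)\le C\ep,$$
with $C$ independent of $\ep$. The lower bound is symmetric, and $\ep$ is arbitrary.
\end{proof}

\subsection{The critical case}

In the critical case we prove that solutions select the speed and the angle on the scale of order $t$.

\begin{thm}\label{crit}
Let $U$ be a critical outgoing wave, and let $u$ solve \eqref{mov} with a front-like datum. Then $u(t,x,y)\le U(x,y-A)+o(1)$ uniformly as $t\to\infty$, for some $A$. Moreover, for each $\ep>0$ there is $\gamma>0$ such that, for all $\gamma'\in(0,\gamma)$,
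$$\lim_{t\to\infty}\ \sup\big\{|u(t,x,y)\pm1|:\ -\gamma t\le x\le-\gamma't,\ \pm(y-m|x|)\ge\ep|x|\big\}=0 .$$
\end{thm}

\begin{proof}
Here $m_1<m^\sharp=m$. By \eqref{angle} and Lemma \ref{enter}, we have $u(T,x,y)\le U(x,y-b)+\ep_*$ for suitable $T$ and $b$. Lemma \ref{barrier} with $a=0$ gives the first assertion. By \eqref{angle}, the convergence to $-1$ follows.

For the convergence to $1$, put $d_\alpha=\alpha(-1,m-\ep/2)$. Since $|V|=\sigma$ and $sm=c$,
$$|V+d_\alpha|^2=\sigma^2-\ep s\alpha+O(\alpha^2).$$
So, for small $\gamma$, there is $\sigma'<\sigma$ such that $|V+d_\alpha|\le\sigma'$ for all $\alpha\in[\gamma'/2,2\gamma]$. Consider
$$\underline u=\phi\Big(\sqrt{1+|X-X_0-(t-T)d_\alpha|^2}-R\Big)-\delta,\qquad X=(x,y).$$
Uniformly in $X$ and $\alpha$, as $R\to\infty$,
$$\mathcal N_l\underline u\le-(\sigma-\sigma')|\phi'|+f_l(\phi)-f_l(\phi-\delta)+o(1).$$
The right-hand side is negative for small $\delta>0$ and then large $R$. Also $\underline u<-1$ outside a moving disc of some fixed radius, and $\underline u\ge1-2\delta$ at its center.

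By Lemma \ref{enter}, there are $T,R_1,Y_1$ such that, for $X_0=(-R_1,y_0)$ with any $y_0\le-Y_1$, the initial disc lies in $x<0$ and $u(T)\ge1-\delta$ on it. The disc moves to the left, so the comparison principle gives $u\ge1-2\delta$ at its center for all $t\ge T$. For large $t$, these centers cover the set $\{-\gamma t\le x\le-\gamma't,\ y\le(m-\ep)|x|\}$ as $\alpha$ and $y_0$ vary. Since $\delta$ is arbitrarily small, the proof is complete.
\end{proof}

Combining the two cases, we obtain the following uniqueness result.

\begin{thm}\label{uniq}
All outgoing contact waves have the same speed $s^*$, and hence the same angle. If $s^*>s_0$, then every solution $\tilde U(x-ct,y-\tilde st)$ of \eqref{quench} with a front-like profile has $\tilde s=s^*$, and $\tilde U$ is a translate of $U$ in $y$. In particular, the outgoing wave is then unique up to translation. If $\sigma<c$, it is the only contact wave.
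\end{thm}

\begin{proof}
Let $s_1<s_2$ be speeds of outgoing waves. The second wave is noncritical. Evaluate the solution of \eqref{quench} with the step datum at $(ct,(s_1+s_2)t/2)$. Theorem \ref{conv} for the second wave gives the limit $p_+(0)$. Theorem \ref{conv} or \ref{crit} for the first wave bounds this limit by $p_-(0)$, a contradiction.

If $s^*>s_0$, Theorem \ref{conv} gives $\tilde U(x,y+(s^*-\tilde s)t)\to U(x,y-b)$ as $t\to\infty$. For $\tilde s\ne s^*$ such a limit would be independent of $y$. So $\tilde s=s^*$ and $\tilde U=U(\cdot,\cdot-b)$. A noncritical outgoing wave is front-like by \eqref{angle} and Lemma \ref{enter}. The last assertion follows from Lemma \ref{slopes}.
\end{proof}

\section{Applications}

We apply the theory to the model of \cite{MS1,MS2}, and then to a medium in which the critical case occurs. The following criterion is useful for both the range of speeds and explicit examples.

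\begin{prop}\label{cstar}
Under {\bf(H1)}--{\bf(H3)}, we have $c^*>0$ if and only if
\begin{equation}\label{cond}
\int_{-1}^{z_0}\min\{f_l,f_r\}\,du<0<\int_{z_0}^1\max\{f_l,f_r\}\,du .
\end{equation}
\end{prop}

\begin{proof}
The last integral is the maximum on $[z_0,1]$ of the function $D_0$ in \eqref{D0}. It is positive if $c^*>0$, by \eqref{D0}. Conversely, suppose that $D_0(u)>0$ for some $u\in(z_0,1)$. Then $\int_v^1f_l>0$ for $v\in[u,1)$. So, for $c=0$, we have $u\in I$ and $D(u)=D_0(u)>0$. By continuous dependence, $D(u)>0$ for small $c>0$. Then $D$ has a zero in $(u,1)$, which gives a forced wave of type $+$. Type $-$ is symmetric.
\end{proof}

\subsection{The Allen--Cahn equation with directional quenching}

Let $b_l,b_r\in C^2(\R)$, and consider \eqref{quench} with
\begin{equation}\label{AC}
f_l(u)=u-u^3+\alpha b_l(u),\qquad f_r(u)=-u-u^3+\alpha b_r(u).
\end{equation}
An affine change of $u$ moves the stable zeros $z_\pm$ of $f_l$ to $\pm1$ and does not affect speeds or angles.

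\begin{thm}\label{thmAC}
For \eqref{AC}, the following statements hold.
\begin{itemize}
\item[{\rm(i)}] For every $c\in(0,2)$ and all sufficiently small $|\alpha|$, there is a unique contact wave up to translation. It attracts all front-like solutions in the sense of Theorem \ref{conv}.
\item[{\rm(ii)}] If $b_l\equiv0$, $b_r\equiv1$ and $|\alpha|<\sqrt2$, then $c^*>0$, and the conclusion of {\rm(i)} holds for all $c\in(0,c^*)$.
\item[{\rm(iii)}] If $b_l\equiv b_r\equiv1$ and $|\alpha|<\sqrt{3/2}-1$, then $c^*>0$. The results of Sections 3 and 4 hold for all $c\in(0,c^*)$, and the area rule reads
$$cs\iint e^{cx}U_y^2=p_+(0)^2-p_-(0)^2 .$$
\end{itemize}
\end{thm}

\begin{proof}
(i) Conditions {\bf(H1)}--{\bf(H3)} hold for small $|\alpha|$. Let $c<c'<2$. For $\alpha=0$ and speed $c'$, the origin is a focus of the equation with $f_l$. The orbit leaving $1$ therefore reaches $0$ with negative slope, and $D(u)>0$ for some small $u>0$. This inequality and its symmetric version persist for small $|\alpha|$, so $c^*\ge c'$. Since $\sigma\to0$ as $\alpha\to0$, Theorems \ref{exist}, \ref{conv} and \ref{uniq} apply with $|\sigma|<c$.

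In (ii) and (iii), conditions {\bf(H1)}--{\bf(H3)} are immediate, and we may assume that $\alpha\ge0$. Then $\theta\le\kappa\le z_0$, so the second inequality in \eqref{cond} holds. Since $f_r'\le-1$, the first integral is at most $\int_{z_-}^\kappa f_l+f_r(\kappa)^2/2$. In (ii) we have $\sigma=0$ and $\kappa=\alpha/2$, and this bound equals $(1-\kappa^2)^2(2\kappa^2-1)/4<0$. In (iii) we have $g(u)=2u$, and the bound is at most $-1/4+\alpha+\alpha^2/2<0$.
\end{proof}

Part (i) removes the smallness of $c$ from the existence statement of \cite[Theorem 1.2]{MS2} and adds uniqueness and global attraction. Parts (ii) and (iii) lie outside the perturbative setting.

\subsection{A medium with a critical contact angle}

Suppose that $f_l$ satisfies {\bf(H1)} with $\sigma>0$, and that the medium ahead of the quench strongly favors the retreating phase:
$$f_r(u)=\ep-M(u+1),\qquad M=1+\max_{[-1,1]}|f_l'| .$$
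For small $\ep>0$, conditions {\bf(H2)} and {\bf(H3)} hold, with $z_0=-1+\ep/M<\theta$. At the speed $\sigma$, the orbits leaving $1$ and $-1$ both reach $z_0$ monotonically and with nonzero slope. Hence both types of forced waves exist at that speed, and $c^*\ge\sigma$.

\begin{thm}\label{example}
Let $0<c<\sigma$. For all sufficiently small $\ep>0$, the selected speed is $s^*=\sqrt{\sigma^2-c^2}$, and $\sin\psi=c/\sigma$.
\end{thm}

\begin{proof}
Consider \eqref{mov} with $s=s_0$ and the corresponding coordinates $(z,\tau)$. Then $V\cdot\nabla=\sigma\partial_z$ and $x=z\sin\psi+\tau\cos\psi$. Choose $\eta>0$ with $\eta^2+c\eta\le\mu/2$ and $|\phi'(z)|\le Ce^{-2\eta|z|}$, and put $j=\eta\cos\psi$. Define
$$\bar u=\phi\big(z-\ep A\chi(\tau)\big)+\ep\min\{1,e^{\eta x}\},\qquad\chi(\tau)=\frac{e^{j\tau_0}}{1+e^{j(\tau-\tau_0)}} .$$
We choose $A$ large, then $\tau_0$ large, and then $\ep$ small, and show that $\bar u$ is a supersolution. Its kink at $x=0$ is concave. For $x>0$,
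$$\mathcal N\bar u=f_l(\phi)-f_r(\phi+\ep)+O(\ep|\phi'|)\ge(1+\phi)-C\ep(1+\phi)\ge0 .$$
For $x<0$, with some $\tilde u$ within $\ep$ of $\phi$,
$$\mathcal N\bar u=\ep A\chi''\phi'-\ep^2A^2\chi'^2\phi''-\ep e^{\eta x}\big(\eta^2+c\eta+f_l'(\tilde u)\big).$$
The last term is at least $\ep\mu e^{\eta x}/2$ when $|z|$ exceeds a fixed constant, and it is at least $-C\ep e^{j\tau}$ otherwise. If $\tau\le\tau_0-1$, the first two terms add up to at least $C^{-1}\ep Ae^{j\tau}|\phi'|$, with $C$ independent of $A$ and $\tau_0$. So $\mathcal N\bar u\ge0$ there for large $A$. If $\tau\ge\tau_0-1$, then $|z|\ge|x|+\tau\cos\psi$ and $|\chi'|+|\chi''|\le Ce^{j\tau}$. The first two terms are then $O(\ep Ae^{-j\tau_0}e^{\eta x})$, and the last term absorbs them for large $\tau_0$.

Let $u_0=\min\{\bar u,1\}$ for $y<0$ and $u_0=-1$ for $y\ge0$. For $x\ge0$ we have $\bar u\ge-1+\ep\ge z_0$. Also $u_0\to1$ as $y\to-\infty$, uniformly on each half-plane $x\le R$. By Lemma \ref{enter}, $u_0$ is front-like with $m_1=m_2=0$. The solution stays below $\bar u$. If $s^*>s_0$, Theorem \ref{conv} would imply that it converges pointwise to $p_+$ in the present frame. This is impossible, because $p_+(-\infty)=1$ and $\bar u(x,\infty)\le-1+\ep$.
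\end{proof}

In this example the angle depends only on $c/\sigma$, and not on $\ep$. The regime $\sigma>c$ is not reached by continuation from the balanced case at a fixed speed $c$.

\begin{thebibliography}{99}
\bibitem{AW} D. G. Aronson and H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, Adv. Math. 30 (1978), 33--76.
\bibitem{BDNZ} H. Berestycki, O. Diekmann, C. J. Nagelkerke and P. A. Zegeling, Can a species keep pace with a shifting climate?, Bull. Math. Biol. 71 (2009), 399--429.
\bibitem{BF} H. Berestycki and J. Fang, Forced waves of the Fisher--KPP equation in a shifting environment, J. Differential Equations 264 (2018), 2157--2183.
\bibitem{BG} H. Berestycki and C. Graham, Reaction-diffusion equations in the half-space, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 39 (2022), 1053--1095.
\bibitem{BN} H. Berestycki and L. Nirenberg, Travelling fronts in cylinders, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 9 (1992), 497--572.
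\bibitem{FZ} J. Fang and X.-Q. Zhao, Bistable traveling waves for monotone semiflows with applications, J. Eur. Math. Soc. 17 (2015), 2243--2288.
\bibitem{FM} P. C. Fife and J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, Arch. Rational Mech. Anal. 65 (1977), 335--361.
\bibitem{GS} R. Goh and A. Scheel, Growing patterns, Nonlinearity 36 (2023), R1--R51.
\bibitem{HMR1} F. Hamel, R. Monneau and J.-M. Roquejoffre, Existence and qualitative properties of multidimensional conical bistable fronts, Discrete Contin. Dyn. Syst. 13 (2005), 1069--1096.
\bibitem{HMR2} F. Hamel, R. Monneau and J.-M. Roquejoffre, Asymptotic properties and classification of bistable fronts with Lipschitz level sets, Discrete Contin. Dyn. Syst. 14 (2006), 75--92.
\bibitem{M} R. Monteiro, Horizontal patterns from finite speed directional quenching, arXiv:1707.09010.
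\bibitem{MS1} R. Monteiro and A. Scheel, Phase separation patterns from directional quenching, J. Nonlinear Sci. 27 (2017), 1339--1378; arXiv:1609.05760.
\bibitem{MS2} R. Monteiro and A. Scheel, Contact angle selection for interfaces in growing domains, ZAMM Z. Angew. Math. Mech. 98 (2018), 1086--1102; arXiv:1705.00079.
\bibitem{NT} H. Ninomiya and M. Taniguchi, Existence and global stability of traveling curved fronts in the Allen--Cahn equations, J. Differential Equations 213 (2005), 204--233.
\bibitem{Vega} J. M. Vega, Travelling wavefronts of reaction-diffusion equations in cylindrical domains, Comm. Partial Differential Equations 18 (1993), 505--531.
\end{thebibliography}

\end{document}
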